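\documentclass[11pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of universal estimates \\
for cooperative parabolic Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quittner proved that positive solutions of cooperative Lotka-Volterra
systems with equal diffusion, under Dirichlet or Neumann conditions, satisfy
$$u(x,t)+v(x,t)\leq C(1+t^{-1}+(T-t)^{-1})$$
in the optimal range of dimensions $n\leq5$.
His proof imports two Liouville theorems for $u_t-\Delta u=u^2$,
one in the whole space and one in a half-space.
We give a short proof of the full result which quotes only linear parabolic
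theory. A single integral computation for the quotient $u/h$, where $h=1$ or
$h=x_1$, yields both Liouville theorems at once.
Neither moving planes nor any elliptic Liouville theorem is needed.
\end{abstract}

\section{Introduction} \label{intro}

This note deals with the system
\begin{equation} \label{lv}
\left.\begin{aligned}
u_t-\Delta u &= u(a_1-b_1u+c_1v), \\
v_t-\Delta v &= v(a_2-b_2v+c_2u),
\end{aligned}\quad\right\}
\qquad x\in \Omega, \ t\in(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open, $0<T\leq\infty$, and the bounded
coefficients satisfy
\begin{equation} \label{bc}
b_1,b_2,c_1,c_2>0, \qquad c_1c_2>b_1b_2.
\end{equation}
All solutions are understood to be nonnegative and classical.
When a boundary condition is imposed, they are continuous up to the lateral
boundary, and so are their spatial gradients in the Neumann case.

Under \eqref{bc} solutions may blow up in finite time.
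Quittner \cite[Theorem 1]{Q16} showed that for $n\leq5$ they nevertheless obey
a bound which is independent of the solution.
This bound gives the optimal blow-up rate and the boundedness of threshold
solutions. His proof rescales \eqref{lv}, shows that the components of the
limit are proportional, and so arrives at the equation
\begin{equation} \label{sc}
u_t-\Delta u=u^2
\end{equation}
for all times, either in $\R^n$ or in a half-space with zero boundary values.
The main difficulty is to show that these two problems have no bounded
positive solutions, and for this \cite{Q16} refers to earlier work.

In $\R^n$ the nonexistence is due to Bidaut-V\'eron \cite{BV}, who adapted the
integral estimates of Gidas and Spruck \cite{GS}; see also
\cite[Section 21]{QS}. Those estimates involve $|\nabla u|^4/u^2$, which is
not integrable near a Dirichlet boundary.
The half-space was therefore treated by a second method:
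Pol\'a\v cik, Quittner and Souplet \cite{PQS2} proved monotonicity by moving
planes and then passed to a limit at infinity.
More recent proofs use the energy to reduce such parabolic problems to
stationary ones. See \cite{Q21} for all subcritical powers,
\cite{QS24} for more general nonlinearities in both geometries,
and \cite{GOX} for a simpler reduction, carried out for the fractional heat
operator in $\R^n$. These results go well beyond \eqref{sc}, but they all take
an elliptic Liouville theorem as an input.

We will show that for \eqref{sc} one computation is enough.
Write $u=hU$, with $h=1$ in the whole space and $h=x_1$ in the half-space.
Then $U$ is smooth and positive up to the boundary, and the field $h\nabla U$
vanishes there. Four integrations by parts, none of which has a boundary term,
and the inequality $(\tr W)^2\leq5|W|^2$ for one matrix $W$ show that the
integral of $u^4$ over a parabolic cylinder of radius $R$ is $O(R^{n-6})$.

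For $h=1$ this is a condensed special case of the argument of \cite{GS,BV}.
What appears to be new is that, after division by $h$, the same lines
also settle the half-space. The other steps are streamlined versions of known
ones, and we include their proofs.
The proportionality of components is taken from \cite{Q16},
which builds on \cite{MSS,Fold}; here it follows by comparison with an ODE.
The rescaling argument is that of \cite{GS2,PQS2}, with the doubling lemma
replaced by the familiar choice of a weighted maximum point.
We quote only maximum principles and local $L^p$ and Schauder estimates for
linear equations, for which see \cite{LSU,Lie}.

\section{Main results} \label{results}

Let $\eps_0,M_0>0$, and let $\omega_0:[0,\infty)\to[0,\infty)$ be continuous
with $\omega_0(0)=0$. The coefficients are measurable functions on
$\Omega\times(0,\infty)$ such that
\begin{equation} \label{coef}
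\left.\begin{aligned}
& |a_i|\leq M_0,\qquad \eps_0\leq b_i,c_i\leq M_0,\qquad
  c_1c_2\geq b_1b_2+\eps_0,\\
& |\phi(x,t)-\phi(y,s)|\leq\omega_0(|x-y|+|t-s|)
  \quad\hbox{for }\phi\in\{b_1,b_2,c_1,c_2\}.
\end{aligned}\quad\right\}
\end{equation}
We use the conventions $1/\infty=0$ and $\dist(x,\emptyset)=\infty$.
The following statement is \cite[Theorem 1]{Q16}.

\begin{theorem} \label{thm-ub}
Let $n\leq5$, let $\Omega\subset\R^n$ be nonempty and open, and let
$T\in(0,\infty]$. Assume \eqref{coef} and let $(u,v)$ solve \eqref{lv}.
Then the following estimates hold in $\Omega\times(0,T)$.

{\rm(i)} With $C=C(\eps_0,M_0,\omega_0)$, and with no boundary or initial
condition,
$$u+v\leq C\bigl(1+t^{-1}+(T-t)^{-1}+\dist^{-2}(x,\partial\Omega)\bigr).$$

{\rm(ii)} If $\Omega$ is uniformly $C^2$ and either $u=v=0$ or
$u_\nu=v_\nu=0$ on $\partial\Omega\times(0,T)$, then, with
$C=C(\Omega,\eps_0,M_0,\omega_0)$,
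$$u+v\leq C\bigl(1+t^{-1}+(T-t)^{-1}\bigr).$$

{\rm(iii)} If $a_1=a_2=0$ and $b_i,c_i$ are constant, then, with the constant
of {\rm(i)},
$$u+v\leq C\bigl(t^{-1}+(T-t)^{-1}+\dist^{-2}(x,\partial\Omega)\bigr).$$
\end{theorem}

From now on $X$ is either $\R^n$ or $\R^n_+:=\{x\in\R^n:x_1>0\}$.
Conditions on $\partial X$ are void if $X=\R^n$.
Rescaling \eqref{lv} leads to the constant coefficient system
\begin{equation} \label{lv0}
\left.\begin{aligned}
u_t-\Delta u &= u(-b_1u+c_1v), \\
v_t-\Delta v &= v(-b_2v+c_2u),
\end{aligned}\quad\right\}\qquad\hbox{in }X\times\R.
\end{equation}

\begin{theorem} \label{thm-sys}
Let $n\leq5$ and let the constants $b_i,c_i$ satisfy \eqref{bc}.
The only bounded solution of \eqref{lv0} with homogeneous Dirichlet or Neumann
conditions on $\partial X\times\R$ is $u=v=0$.
\end{theorem}

This is reduced in a few lines to the scalar theorem of \cite{BV,PQS2},
whose new proof is the core of the paper.

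\begin{theorem} \label{thm-sc}
Let $n\leq5$. The only bounded solution of \eqref{sc} in $X\times\R$
which vanishes on $\partial X\times\R$ is $u=0$.
\end{theorem}

The range $n\leq5$ is sharp, since $24(1+|x|^2)^{-2}$ solves \eqref{sc} in
$\R^6$. The paper \cite{Q16} also contains Liouville theorems for other powers
and an application to periodic solutions; we do not revisit these.

\section{Liouville theorems} \label{sec-lt}

Set $h(x):=1$ if $X=\R^n$ and $h(x):=x_1$ if $X=\R^n_+$.
Given a smooth function $U>0$ on $\overline X\times\R$, put $u:=hU$ and
$$\begin{gathered}
V:=h\nabla U,\qquad H:=hD^2U,\qquad P:=h\,\frac{\nabla U\otimes\nabla U}{U},\\
G:=h\,\frac{|\nabla U|^2}{U},\qquad m:=\nabla h\cdot\nabla U .
\end{gathered}$$
These are smooth on $\overline X\times\R$, and $V=0$ on $\partial X\times\R$.
For matrices we write $A:B=\sum A_{ij}B_{ij}$ and $|A|^2=A:A$.
Since $\nabla h$ is constant,
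\begin{equation} \label{basic}
\tr P=|P|=G,\quad |V|^2=uG,\quad \tr H=\Delta u-2m,\quad \dv V=\Delta u-m.
\end{equation}

\begin{lemma} \label{lem-id}
We have
\begin{align}
\dv(u_tV)&=u_t\Delta u+\tfrac12(|V|^2)_t, \label{id1}\\
\dv(u^2V)&=u^2(\Delta u+m+2G), \label{id2}\\
\dv(GV)&=G\Delta u+2H:P-G^2, \label{id3}\\
\dv\bigl(HV-(\Delta u)V\bigr)&=|H|^2+2m^2-(\Delta u)^2. \label{id4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\dv(fV)=f(\Delta u-m)+V\cdot\nabla f$ for any $f$.
From $\nabla u=V+U\nabla h$ and the definition of $G$ we get
$$\begin{gathered}
V\cdot\nabla u_t=\tfrac12(|V|^2)_t+mu_t,\qquad V\cdot\nabla u=u(G+m),\\
V\cdot\nabla G=mG+2H:P-G^2.
\end{gathered}$$
This proves \eqref{id1}--\eqref{id3}.
Next set $S:=h^2\nabla U\cdot\nabla\Delta U+2V\cdot\nabla m$.
Since $\nabla m=D^2U\,\nabla h$ and $\Delta u=h\Delta U+2m$, we have
$$\dv(HV)=|H|^2+S,\qquad V\cdot\nabla\Delta u=m\tr H+S.$$
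Hence the left side of \eqref{id4} equals
$|H|^2-(\Delta u)^2+m(\Delta u-\tr H)$, and $\Delta u-\tr H=2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sc}]
Suppose that $u\not\equiv0$. By Schauder estimates, $u$ is smooth on
$\overline X\times\R$. If $u(x_0,t_0)=0$ for some $x_0\in X$, then $u=0$ for
$t\leq t_0$ by the strong maximum principle, and for $t\geq t_0$ by uniqueness
of bounded solutions. Thus $u>0$ in $X\times\R$.
In the half-space, Hopf's lemma gives $u_{x_1}>0$ on the boundary, and
$u/x_1=\int_0^1u_{x_1}(\theta x_1,x_2,\dots,x_n,t)\,d\theta$.
So in both cases $U:=u/h$ is smooth and positive on $\overline X\times\R$,
and Lemma~\ref{lem-id} applies. Set
$$Q:=u^4+|H|^2+G^2+m^2.$$
By \eqref{basic} and \eqref{sc},
\begin{equation} \label{size}
u^2+|H|+G+|m|+|\Delta u|+|u_t|\leq CQ^{1/2},\qquad |V|\leq Q^{3/8}.
\end{equation}

\smallskip
{\it Step 1: Negligible terms.}
Fix $\zeta\in C_c^\infty(\R^{n+1})$ with $0\leq\zeta\leq1$ and $\zeta=1$ near
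the origin, and let $\zeta_R(x,t):=\zeta(x/R,t/R^2)$.
Integrals are taken over $X\times\R$.
Call a continuous function $f$ on $\overline X\times\R$ {\it negligible}
if for each $\eps>0$ there is $C_\eps$ such that
$$\Bigl|\int f\zeta_R^8\Bigr|\leq\eps\int Q\zeta_R^8+C_\eps R^{n-6}
\qquad\hbox{for all }R>0.$$
Negligible functions form a vector space. We write $f\simeq g$ if $f-g$ is
negligible. It suffices to prove $Q\simeq0$. Indeed, the choice $\eps=1/2$ then
gives $\int Q\zeta_R^8\leq CR^{n-6}$, and letting $R\to\infty$ contradicts $u>0$.
We use two rules.
\begin{itemize}
\item[(a)] Let a function $A$ and a field $B$ be smooth on
$\overline X\times\R$, with $|A|\leq CQ^{3/4}$, $|B|\leq CQ^{7/8}$, and $B=0$
on $\partial X\times\R$. Then $A_t+\dv B\simeq0$.
\item[(b)] If $0\leq g\simeq0$ and $|f|\leq Cg^{1/2}Q^{1/2}$, then $f\simeq0$.
\end{itemize}
To prove (a), integrate by parts and note that, by Young's inequality,
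$$\begin{aligned}
|A(\zeta_R^8)_t|+|B\cdot\nabla\zeta_R^8|
&\leq CR^{-2}(Q\zeta_R^8)^{3/4}+CR^{-1}(Q\zeta_R^8)^{7/8}\\
&\leq\eps Q\zeta_R^8+C_\eps R^{-8}
\end{aligned}$$
on the support of $\zeta_R$, which has measure $CR^{n+2}$.
To prove (b), write $|f|\leq\eps Q+C\eps^{-1}g$ and apply the definition to $g$
with $\eps^2$ in place of $\eps$.

\smallskip
{\it Step 2: The four identities.}
By \eqref{size} and (a), the left sides of \eqref{id1}--\eqref{id4} are
negligible. Since $\Delta u=u_t-u^2$, identity \eqref{id1} reads
$$u_t^2=\dv(u_tV)+\bigl(\tfrac13u^3-\tfrac12|V|^2\bigr)_t,$$
so $u_t^2\simeq0$ by (a). By (b), $fu_t\simeq0$ whenever $|f|\leq CQ^{1/2}$.
We may therefore replace $\Delta u$ by $-u^2$ in any product with such a factor
$f$. Identities \eqref{id2}--\eqref{id4} become
\begin{equation} \label{three}
u^4\simeq2u^2G+u^2m,\qquad 2H:P\simeq G^2+u^2G,\qquad |H|^2\simeq u^4-2m^2.
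\end{equation}

\smallskip
{\it Step 3: The trace inequality.}
Let $W:=H-\frac87P$. By \eqref{basic} and Step 2,
$$\begin{aligned}
|W|^2&=|H|^2-\tfrac{16}7H:P+\tfrac{64}{49}G^2
   \simeq u^4-2m^2-\tfrac87u^2G+\tfrac8{49}G^2,\\
(\tr W)^2&=\bigl(\Delta u-2m-\tfrac87G\bigr)^2
   \simeq\bigl(u^2+2m+\tfrac87G\bigr)^2.
\end{aligned}$$
Expanding the last square, we find
$$5|W|^2-(\tr W)^2\simeq
4\bigl(u^4-2u^2G-u^2m\bigr)-\bigl(14m^2+\tfrac{32}7mG+\tfrac{24}{49}G^2\bigr).$$
The first bracket on the right is negligible by \eqref{three}.
Completing the square in the second one gives
$$g:=\bigl[5|W|^2-(\tr W)^2\bigr]
+\tfrac{24}{49}\bigl(G+\tfrac{14}3m\bigr)^2+\tfrac{10}3m^2\simeq0.$$
The term in square brackets is nonnegative because $n\leq5$.
Hence $g\geq0$ and $G+|m|\leq Cg^{1/2}$.
By (b), the functions $G^2$, $m^2$, $u^2G$ and $u^2m$ are negligible.
By \eqref{three}, so are $u^4$ and $|H|^2$. Thus $Q\simeq0$.
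\end{proof}

\begin{remark} \rm
The following interpretation is not needed for the proof.
For $h=x_1$, the classical substitution $U=u/x_1$ turns \eqref{sc} into
$U_t-\Delta U=|y|U^2$ in $\R^3_y\times\R^{n-1}$, with $U$ radial in $y$.
There is no boundary left, and \eqref{id4} is Bochner's formula in this space.
The dimension has grown to $n+2$, but the two additional eigenvalues of the
Hessian are explicit: both equal $m/h$. So the trace inequality has to be
applied only to an $n\times n$ block, and the range $n\leq5$ is preserved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-sys}]
Even reflection turns a solution of the Neumann problem into a solution in
$\R^n\times\R$. So we may assume $u=v=0$ on $\partial X\times\R$.
Put $K:=(c_1+b_2)/(c_2+b_1)$ and $w:=u-Kv$. Then
$$w_t-\Delta w=-(b_1u+b_2v)w,\qquad b_1u+b_2v\geq\delta|w|,$$
where $\delta:=\min(b_1,b_2/K)$.
Fix $s\in\R$. For $t>s$, the function $\psi(t):=1/(\delta(t-s))$ solves
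$\psi'=-\delta\psi^2$. Each of the functions $z:=\pm w-\psi$ is bounded above,
and it is negative on the lateral boundary and for $t$ close to $s$.
Wherever $z>0$ we have $z_t-\Delta z\leq-\delta w^2+\delta\psi^2\leq0$.
The maximum principle gives $|w|\leq\psi$, and letting $s\to-\infty$ we obtain
$u=Kv$. It follows that
$$u_t-\Delta u=cu^2,\qquad c=\frac{c_1}K-b_1=\frac{c_1c_2-b_1b_2}{c_1+b_2}>0.$$
Theorem~\ref{thm-sc}, applied to $cu$, shows that $u=v=0$.
\end{proof}

\section{Universal estimates} \label{sec-ue}

\begin{proof}[Proof of Theorem~\ref{thm-ub}]
We prove (i) and (ii) together. Let
$$\rho(x,t):=\tfrac12\min\bigl\{1,\sqrt t,\sqrt{T-t},\dist(x,\partial\Omega)\bigr\},$$
where the last entry is omitted in (ii).
It suffices to show that $\rho^2(u+v)\leq C$.
If this fails, there are data $\Omega_k$, $T_k$, coefficients satisfying
\eqref{coef}, solutions $(u_k,v_k)$ and points $p_k\in\Omega_k\times(0,T_k)$
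such that
$$r_k^2M_k(p_k)\to\infty,\qquad\hbox{where }\ M_k:=u_k+v_k,\quad r_k:=\rho_k(p_k)$$
and $\rho_k$ corresponds to $\Omega_k,T_k$.
In (ii) we have $\Omega_k=\Omega$, and we may assume that the type of boundary
condition does not depend on $k$. We pass to subsequences without further
mention.

\smallskip
{\it Step 1: Choice of points.}
Let $d((x,t),(y,s)):=|x-y|+|t-s|^{1/2}$.
By the definition of $\rho$, the function $M_k$ is defined and continuous on
the compact set $\{p\in\overline{\Omega_k}\times\R:d(p,p_k)\leq r_k\}$.
Let $q_k=(x_k,t_k)$ maximize $(r_k-d(p,p_k))^2M_k(p)$ over this set, and put
$$\sigma_k:=\tfrac12\bigl(r_k-d(q_k,p_k)\bigr),\qquad \lambda_k:=M_k(q_k)^{-1/2}.$$
Then $4\sigma_k^2/\lambda_k^2\geq r_k^2M_k(p_k)$ and $\sigma_k\leq1$.
Hence $\sigma_k/\lambda_k\to\infty$ and $\lambda_k\to0$.
If $d(p,q_k)\leq\sigma_k$, then $r_k-d(p,p_k)\geq\sigma_k$, and so
\begin{equation} \label{four}
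M_k(p)\leq4\lambda_k^{-2}\qquad\hbox{for all }p\in\overline{\Omega_k}\times\R
\hbox{ with }d(p,q_k)\leq\sigma_k.
\end{equation}

\smallskip
{\it Step 2: Rescaling.}
We may assume that $\ell_k:=\dist(x_k,\partial\Omega_k)/\lambda_k$ either tends
to infinity or converges. In the first case set $X:=\R^n$ and $\xi_k:=x_k$.
The second case occurs only in (ii), since in (i) we have
$\ell_k\geq\sigma_k/\lambda_k$. In that case set $X:=\R^n_+$, let
$\xi_k\in\partial\Omega$ be a point nearest to $x_k$, and rotate the axes so
that $e_1$ is the inner normal at $\xi_k$. Define
$$(\tilde u_k,\tilde v_k)(y,s):=
\lambda_k^2\,(u_k,v_k)(\xi_k+\lambda_ky,t_k+\lambda_k^2s).$$
Then $\tilde u_k+\tilde v_k=1$ at $(0,0)$ in the first case and at
$(\ell_ke_1,0)$ in the second. By \eqref{four}, $\tilde u_k+\tilde v_k\leq4$
on any bounded part of the rescaled domain once $k$ is large.
The pair $(\tilde u_k,\tilde v_k)$ solves a system of the form \eqref{lv}
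in which $|a_i|\leq M_0\lambda_k^2\to0$.
By \eqref{coef} and $\lambda_k\to0$, the other coefficients converge, uniformly
on bounded sets, to constants satisfying \eqref{bc}.

In the second case we also flatten the boundary.
Since $\Omega$ is uniformly $C^2$, in any fixed ball and for large $k$ the
rescaled domain has the form $\{y_1>\gamma_k(y')\}$, where
$y'=(y_2,\dots,y_n)$, $\gamma_k(0)=0$ and $\gamma_k\to0$ in $C^2_{\rm loc}$.
We take $y_1-\gamma_k(y')$ as the new first coordinate.
The Laplacian becomes $\sum\alpha_k^{ij}\partial_{ij}+\beta_k\cdot\nabla$,
and the Neumann condition, if present, becomes $\mu_k\cdot\nabla=0$. Here
$\alpha_k^{ij}\to\delta_{ij}$ and $\mu_k\to e_1$ in $C^1_{\rm loc}$,
and $\beta_k\to0$ locally uniformly.

\smallskip
{\it Step 3: The limit.}
For such operators, the interior and boundary $L^p$ estimates
(\cite[Chapter IV]{LSU}, \cite[Chapter VII]{Lie}) control the $W^{2,1}_p$ norm
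of a solution on a bounded part of $X\times\R$, for any $p\in(1,\infty)$, by the
sup norms of the solution and of the right-hand side on a larger bounded part.
The constants are independent of $k$. Fix $p>n+2$.
Then $(\tilde u_k,\tilde v_k)$ converges weakly in $W^{2,1}_p$ on bounded sets.
By compact embedding it also converges, together with its spatial gradient,
locally uniformly on $\overline X\times\R$.
The limit solves \eqref{lv0} with the corresponding boundary condition, and it
is classical by Schauder estimates. Its components are nonnegative, and their
sum is at most $4$ and equals $1$ at some point.
This contradicts Theorem~\ref{thm-sys} and proves (i) and (ii).

\smallskip
{\it Step 4: Proof of {\rm(iii)}.}
For any $\lambda>0$, the pair $\lambda^2(u,v)(\lambda x,\lambda^2t)$ solves the
same system in $\lambda^{-1}\Omega\times(0,\lambda^{-2}T)$.
The constant in (i) does not depend on the domain or on the time interval.
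Applying (i) to this pair and scaling back, we get
$$u+v\leq C\bigl(\lambda^{-2}+t^{-1}+(T-t)^{-1}+\dist^{-2}(x,\partial\Omega)\bigr).$$
Letting $\lambda\to\infty$ completes the proof.
\end{proof}

\begin{remark} \rm
By Theorem~\ref{thm-ub}(ii) with $\Omega=X$ and a shift in time, every solution
of \eqref{lv0} with constants satisfying \eqref{bc} and with homogeneous
Dirichlet or Neumann conditions is bounded if $n\leq5$.
So the boundedness assumption in Theorem~\ref{thm-sys} can be dropped.
\end{remark}

\end{document}
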